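\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bx}{\mathrm x}
\newcommand{\ur}{\underline r}

\begin{document}
\title[Balancing conditions and opposite bubbles]{Balancing conditions and opposite bubbles of Yang-Mills fields in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the weak limit of a sequence of Yang-Mills connections on a four manifold restricts its bubbles. For an arbitrary metric, we extend the seven balancing equations of Yin and Gauvrit to fifteen, one for each conformal vector field of $\Real^4$. When the bubbles at a point are anti-self-dual, we prove a further linear equation, given by a nonnegative operator. For $SU(2)$, it implies an inequality for the self-dual curvature of the limit that does not depend on the number or the charges of the bubbles. Finally, we show that an $SU(2)$ instanton on $S^4$ can carry a single bubble of the opposite duality only if both curvatures vanish at the point where they are attached. In particular, both charges must be at least four. Earlier results excluded such bubbling when one of the charges is one.
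\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed oriented Riemannian four manifold and let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\fg$. Consider a sequence $D_k$ of Yang-Mills $G$-connections over $M$ whose curvatures $F_k$ are bounded in $L^2$. By Uhlenbeck's theorems \cite{U1,U2}, a subsequence converges, modulo gauge and away from finitely many points, to a smooth Yang-Mills connection $D_\infty$. Let $\bx_0$ be a point where energy concentrates.

A \emph{bubble} at $\bx_0$ is a non-flat connection $D_b$ on $\Real^4$ that is the limit, in the same sense, of $D_k$ written in normal coordinates at points $\bx_k\to\bx_0$ and rescaled by $\lambda_k\to0$. It extends to $S^4=\Real^4\cup\set\infty$. We say that $D_b$ has \emph{largest scale} if every bubble at $\bx_0$ has scale $O(\lambda_k)$. We call it \emph{outermost} if, in addition, every such bubble is centered within $O(\lambda_k)$ of $\bx_k$. If there is only one bubble, it is outermost.

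{\bf Question.} Which bubbles can form on a given weak limit? In particular, can an instanton carry a bubble of the opposite duality?

Two anti-self-dual (ASD) connections on $S^4$, or two self-dual (SD) ones, can always be glued by the method of Taubes \cite{T1,DK}. Yin \cite{Yin} discovered that general Yang-Mills connections behave differently. For one bubble and a metric that is conformally flat near $\bx_0$, he proved seven equations between the curvature of $D_\infty$ at $\bx_0$ and that of $D_b$ at $\infty$. They rule out a pair of opposite $SU(2)$ one-instantons on $S^4$. Gauvrit \cite{Gau} extended these equations to all metrics, where a Weyl curvature term appears, and to bubble trees. He also obtained constraints from gauge invariance. Waldron and Yin \cite{WY} found an obstruction for each infinitesimal deformation of an unobstructed ASD limit. They used it to exclude the $SU(2)$ bubble trees on $S^4$ that consist of one SD instanton \emph{of unit charge} and a positive number of ASD instantons.

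In this paper we add to the balancing equations and treat instantons of arbitrary charge. Let $y=\sigma(x)=x/\abs x^2$ be the coordinate at infinity of a bubble, and set
\[
F^L=F_{D_\infty}(\bx_0),\qquad F^R=F_{D_b}|_{y=0}.
\]
We write $\nabla_iF^L$ and $\nabla_iF^R$ for the covariant derivatives at these points along $\partial/\partial x_i$ and $\partial/\partial y_i$. The neck identifies the two fibers (see Section \ref{sub:neck}), and we identify $dy_i$ with $dx_i$. All these tensors are then constant $\fg$-valued two forms on $\Real^4$, with inner product $\ip{F,F'}=\sum_{i<j}\ip{F_{ij},F'_{ij}}$.

The stress-energy tensor of a curvature $F$ is $S_{ij}=g^{lm}\ip{F_{il},F_{jm}}-\frac12\abs F^2g_{ij}$. Let $S_b$ be that of the bubble. In normal coordinates at $\bx_0$, write $g=g_{\Real^4}+\gamma_2+\gamma_3+O(\abs x^4)$, where $\gamma_j$ is homogeneous of degree $j$. For a symmetric tensor $h$ and a vector field $X$, set
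\[
\mathcal I(h)=\frac1{2\pi^2}\int_{\Real^4}\sum_{i,j}(S_b)_{ij}h_{ij}\,dx,\qquad
h_X=L_X\gamma_2-\tfrac12(\operatorname{div}X)\gamma_2 .
\]

\begin{thm}\label{thm:fifteen}
Let $g$ be any metric and let $D_b$ be an outermost bubble at $\bx_0$. If $X$ is the radial field $\sum x_j\partial_j$ or a rotation field, then
\begin{equation}\label{eqn:seven}
\ip{F^R,L_XF^L}=-\mathcal I(h_X).
\end{equation}
Moreover, for $i=1,\dots,4$ and $Z_i=\abs x^2\partial_i-2x_i\sum x_j\partial_j$,
\begin{equation}\label{eqn:eight}
\ip{F^R,\nabla_iF^L}=-\mathcal I(\partial_i\gamma_3),\qquad
\ip{\nabla_iF^R,F^L}=\mathcal I(h_{Z_i}).
\end{equation}
The right hand sides vanish if $g$ is flat near $\bx_0$, or if $D_b$ is SD or ASD.
\end{thm}

\begin{rem}
The seven equations \eqref{eqn:seven} are those of \cite{Yin,Gau}. The eight equations \eqref{eqn:eight} come from translations and special conformal fields, and they restrict the first derivatives of the curvatures. For an ASD limit on $S^4$ with one concentration point, the first four of them also follow from \cite[Theorem 1.1]{WY}.
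\end{rem}

For instanton bubbles much more is true. We use the SD forms
\begin{gather*}
\Phi_1=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad \Phi_2=dx_1\wedge dx_3-dx_2\wedge dx_4,\\
\Phi_3=dx_1\wedge dx_4+dx_2\wedge dx_3 .
\end{gather*}
Let $D_b$ be ASD. Since $\sigma$ reverses orientation, we may write
\[
F^R=\sum_{a=1}^3p_a\Phi_a,\qquad F^+_{D_\infty}(\bx_0)=\sum_{a=1}^3q_a\Phi_a,\qquad p,q\in\fg^3 .
\]
Each $\xi\in\fg$ is the value at infinity of a unique section $u_\xi$ of the adjoint bundle of $D_b$ with $\nabla^*\nabla u_\xi=0$ on $\Real^4$. Define a symmetric operator $\cC\ge0$ on $\fg$, and a product on $\fg^3$, by
\begin{equation}\label{eqn:cap}
\ip{\cC\xi,\zeta}=\frac1{\pi^2}\int_{\Real^4}\ip{\nabla u_\xi,\nabla u_\zeta},\qquad
(p\times q)_a=\sum_{b,c}\epsilon_{abc}[p_b,q_c].
\end{equation}
When $\fg=\su(2)$, we denote by $s_1\ge s_2\ge s_3\geq 0$ the singular values of $q$, viewed as a linear map $\Real^3\to\fg$.

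\begin{thm}\label{thm:oneside}
Let $g$ and $D_\infty$ be arbitrary and assume that all bubbles at $\bx_0$ are ASD.

(1) For every bubble $D_b$ of largest scale,
\begin{equation}\label{eqn:new}
\cC q_a=(p\times q)_a,\qquad a=1,2,3.
\end{equation}

(2) If $\fg=\su(2)$, then either $q=0$, or $s_2>0$ and
\begin{equation}\label{eqn:cone}
s_1\ge s_2+s_3 .
\end{equation}

(3) For any $G$, if $q\times q$ is a multiple of $q$, then $q_1,q_2,q_3$ are fixed by the holonomy group of every bubble of largest scale.
\end{thm}

\begin{rem}
The inequality \eqref{eqn:cone} involves the weak limit alone. Where it fails, no tree of ASD bubbles of any charges can form. It cannot be made strict on the basis of \eqref{eqn:new}, since for a one-instanton bubble every nonzero solution of \eqref{eqn:new} has $s_1=s_2+s_3$.

An SD one-instanton on $S^4$ has $s_1=s_2=s_3>0$ at every point, and any component of a bubble tree on $S^4$ can be made the weak limit by conformal transformations. So (2) contains \cite[Theorem 1.2]{WY}. Part (3) is a version of that result for all structure groups.
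\end{rem}

On the sphere, Theorem \ref{thm:oneside} can be used from both ends of the neck. This gives our main result. The charge of an $SU(2)$ instanton means the absolute value of its second Chern number.

\begin{thm}\label{thm:main}
Let $M$ be the round $S^4$ and let $G=SU(2)$. Assume that all bubbles at $\bx_0$ are ASD, while $D_\infty$ and the bubbles at the other points are SD and not all flat. Then

(1) $F_{D_\infty}(\bx_0)=0$, and $F_{D_b}(\infty)=0$ if $D_b$ is an outermost bubble at $\bx_0$;

(2) the total charge of the ASD components is at least $4$, and so is the total charge of the SD components.

The same holds with SD and ASD interchanged.
\end{thm}

\begin{cor}
Let $D_1$ and $D_2$ be non-flat $SU(2)$ instantons on $S^4$ of opposite duality. Suppose that one of them has charge at most $3$, or that one of the tensors $F_{D_1}(\bx_0)$, $F_{D_2}(\infty)$ is nonzero. Then no sequence of Yang-Mills connections converges to $D_1$ with the single bubble $D_2$ at $\bx_0$.
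\end{cor}

\begin{rem}
One would like to exclude opposite $SU(2)$ bubbling on $S^4$ altogether, and Theorem \ref{thm:main} falls short of this in two ways. First, it does not decide the case in which both curvatures vanish. The curvature of an instanton can vanish at a point once the charge is $4$, as the cubic instanton of \cite{LM} shows, so (2) is the best bound that (1) can give. Second, the theorem does not cover trees in which the two dualities meet along more than one neck.
\end{rem}

The proofs have three parts. In Section \ref{sec:asymptotic} we study the curvature on the necks. We expand it one order further than in \cite{Yin,Gau,WY}, using the spectrum of $*d$ on $S^3$ as in \cite{WY}. We also show that, when the bubbles are ASD, $F_k^+$ leaves on each bubble of largest scale a bounded closed SD form with value $q$ at infinity.

In Section \ref{sec:instanton} we determine when such a form exists. The answer is \eqref{eqn:new}, and the operator $q\mapsto\cC q-p\times q$ turns out to be nonnegative. The sections $u_\xi$ are familiar from the instanton calculus \cite{DHKM}. Equation \eqref{eqn:new} can be viewed as the obstruction of \cite{WY} for a particular family of deformations of the bubble, and our use of Stokes' theorem follows that paper.

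Section \ref{sec:proof} completes the proofs. The idea behind Theorem \ref{thm:main} is short. For $SU(2)$ we can make $p$ and $q$ simultaneously diagonal. Since $p\times q=q\times p$, the two ends of the neck give $\cC q=\cC'p$ with $\cC$ and $\cC'$ positive. Corresponding diagonal entries of $p$ and $q$ therefore have the same sign, whereas the scaling equation says that $\ip{p,q}=0$.

\section{Preliminaries}

\subsection{Bubbles and curvature decay}\label{sub:bubbles}
Two bubbles with centers and scales $(\bx_k,\lambda_k)$ and $(\bx_k',\lambda_k')$ are equivalent if $\lambda_k/\lambda_k'$, $\lambda_k'/\lambda_k$ and $\operatorname{dist}(\bx_k,\bx_k')/\lambda_k$ are bounded. Inequivalent bubbles use asymptotically disjoint parts of the energy, and each uses a definite amount. We therefore assume throughout that there are finitely many bubbles up to equivalence and that no subsequence has a new one. We pass to further subsequences freely and drop the index $k$ from centers and scales. All estimates are for large $k$, with constants independent of $k$.

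Let $\lambda$ be the scale of a bubble of largest scale at $\bx_0$. Choose centers $\bx^1,\dots,\bx^N$ tending to $\bx_0$ such that $\operatorname{dist}(\bx^i,\bx^j)/\lambda\to\infty$ for $i\ne j$, and such that every bubble at $\bx_0$ is centered within $O(\lambda)$ of one of them. Let $D^i$ be the limit at scale $\lambda$ around $\bx^i$. The non-flat $D^i$ are the bubbles of largest scale, and we may take $N=1$ if there is an outermost bubble. Set
\[
r_i=\operatorname{dist}(\cdot,\bx^i),\qquad \ur=\min_i r_i .
\]
On $S^4$ we always use the Euclidean metric of a stereographic chart, as conformal invariance permits.

\begin{lem}\label{lem:decay}
There are constants $R,\delta,C>0$ with the following properties.

(1) $\abs{F_k}\le C(1+\lambda^2\sum_ir_i^{-4})$ on $B_\delta(\bx_0)\cap\set{\ur\ge R\lambda}$.

(2) If all bubbles at $\bx_0$ are ASD, then $\abs{F_k^+}\le C$ on $B_\delta(\bx_0)$.

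(3) Suppose that $M=\Real^4\cup\set\infty$, that $\bx_0=0$, and that $D_\infty$ and all bubbles at other points are SD. Then $\abs{F_k^-}\le C\lambda^2\sum_ir_i^{-4}$ on all of $\set{\ur\ge R\lambda}\subset\Real^4$.
\end{lem}

For $N=1$, part (1) is the estimate of R\aa de \cite{Ra} and Groisser and Parker \cite{GP}. We prove the lemma by their method in the appendix.

\subsection{Necks and the identification of fibers}\label{sub:neck}
Consider annuli $\set{\rho_-\le\abs x\le\rho_+}$ in normal coordinates at one of the centers, with $\rho_+\le1$ and $\rho_+/\rho_-\to\infty$. We call them a \emph{neck} if
\[
\abs x^2\abs{F_k}\le C\eta^2,\qquad\text{where}\quad \eta=\abs x/\rho_++\rho_-/\abs x .
\]
The curvature on the middle sphere $\abs x=\sqrt{\rho_-\rho_+}$ is small in the scale invariant sense. By \cite{U2}, there is a frame over this sphere in which $\abs x\abs{A_k}\le C\eta^2$. We extend it by radial parallel transport and integrate the curvature, obtaining
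\begin{equation}\label{eqn:gauge}
D_k=d+A_k,\qquad \abs x\abs{A_k}\le C\eta^2\quad\text{on the neck.}
\end{equation}

At scale $\rho_+$, these frames converge locally uniformly to a frame of the outer limit on a punctured ball. The gauge transformation $\phi$ from this frame to a smooth radial frame satisfies $\abs{d\phi}\le C\abs x$, so $\phi=\phi(0)+O(\abs x^2)$. The same holds at scale $\rho_-$ in the coordinate $y$. This identifies the fiber of the outer limit at $0$ with the fiber of the inner limit at $\infty$, as in \cite[Theorem 1.1]{Yin}.

When $N>1$ we need a chain of necks. Choose scales
\[
\lambda=\rho_0\ll\rho_1\ll\dots\ll\rho_n\ll\rho_{n+1}=1
\]
so that each distance between two centers is comparable to one of $\rho_1,\dots,\rho_n$. A \emph{cluster of level} $l$ is a maximal set of centers at mutual distance $O(\rho_l)$. Its \emph{limit} is the limit of $D_k$ at scale $\rho_l$ around one of its centers. The limits of level $0$ are the $D^i$, and the limit of level $n+1$ is $D_\infty$. By Lemma \ref{lem:decay}(1), the limits of the intermediate levels are flat.

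The same estimate shows that, for a large constant $K_0$, the annulus $K_0\rho_l\le\abs x\le\rho_{l+1}/K_0$ around a cluster of level $l\le n$ is a neck. It joins that cluster to the cluster of level $l+1$ containing it. We trivialize the flat limits by parallel frames. The necks then identify the fiber of each $D^i$ at infinity with the fiber of $D_\infty$ at $\bx_0$.

\subsection{Differential forms on $\Real^4$}
Let $\theta_a$ be the contraction of $\Phi_a$ with the radial field $\sum x_j\partial_j$. The following identities are checked directly:
\begin{gather}
d\theta_a=2\Phi_a,\qquad d(\abs x^{-4}\theta_a)=2\sigma^*\Phi_a,\qquad d^*(\abs x^{-4}\theta_a)=0,\label{eqn:theta}\\
\int_{\abs x=r}\abs x^{-4}\theta_a\wedge\Phi_b=\int_{\abs x=r}\theta_a\wedge\sigma^*\Phi_b=2\pi^2\delta_{ab},\label{eqn:pair}\\
\ip{\iota_v\Phi_a,\iota_w\Phi_b}=\delta_{ab}\ip{v,w}+\sum_c\epsilon_{abc}\Phi_c(v,w).\label{eqn:quat}
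\end{gather}
The forms $\sigma^*\Phi_a$ are ASD. If $X_e$ is the rotation field dual to $\theta_e$, then $L_{X_e}\theta_a=-2\sum_b\epsilon_{eab}\theta_b$.

We often use two standard facts. The wedge product of an SD form and an ASD form is zero. A bounded closed SD form on the complement of a finite set in $\Real^4$ has harmonic coefficients and is therefore constant. Recall also that $D_kF_k^\pm=0$, by the Yang-Mills equation and the Bianchi identity.

\section{Asymptotic analysis on the necks}\label{sec:asymptotic}

\subsection{Expansion of the curvature}
Here we assume that $D_b$ is outermost and work on the neck $R\lambda\le\abs x\le\delta$ in the gauge \eqref{eqn:gauge}. Put $t=\log\abs x\in[t_-,t_+]$. Up to constants, $\eta=e^t+\lambda e^{-t}$. In this subsection, norms are taken in the cylinder metric.

\begin{lem}\label{lem:expand}
There are closed and coclosed $\fg$-valued two forms $Q_j,P_j$ on $\Real^4$, for $j=0,1$, whose coefficients are homogeneous polynomials of degree $j$, such that
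\[
\norm{F_k-Q_0-Q_1-\sigma^*(\lambda^2P_0+\lambda^3P_1)}_{L^2(\set t\times S^3)}\le C\eta^{7/2}.
\]
As $k\to\infty$, we have $Q_0\to F^L$, $\partial_iQ_1\to\nabla_iF^L$, $P_0\to F^R$ and $\partial_iP_1\to\nabla_iF^R$.
\end{lem}

\begin{proof}
After shortening the neck by a fixed amount, $\varepsilon$-regularity gives $\abs{\nabla F_k}\le C\eta^2$. The Hodge star of $g$ differs from the Euclidean star $*$ by $O(e^{2t})$ in $C^1$. The Bianchi identity, the Yang-Mills equation and \eqref{eqn:gauge} then give
\[
\abs{dF_k}+\abs{d*F_k}\le C\eta^4 .
\]
Write the Euclidean SD part of $F_k$ as $dt\wedge\alpha+*_{S^3}\alpha$, where $\alpha(t)$ is a one form on $S^3$. Then
\[
\partial_t\alpha=*_{S^3}d_{S^3}\alpha+O(\eta^4),\qquad d^*_{S^3}\alpha=O(\eta^4).
\]
By the second equation, the exact part of $\alpha$ is $O(\eta^4)$ in $L^2$. On coexact forms, the eigenvalues of $*_{S^3}d_{S^3}$ are $\pm2,\pm3,\dots$ \cite{Fo}.

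We integrate the part of $\alpha$ with eigenvalues $m\ge4$ backwards from $t_+$. Its $L^2$ norm is at most
\[
Ce^{4(t-t_+)}+C\int_t^{t_+}e^{4(t-s)}\eta^4(s)\,ds\le C\eta^{7/2}(t).
\]
The part with $m\le-4$ is integrated forwards from $t_-$, with the same result.

For $\abs m\le3$ we integrate from $t_0=\frac12\log\lambda$. Since $\eta(s)\le2e^{-\abs{t-s}}\eta(t)$ for $s$ between $t_0$ and $t$, the component with eigenvalue $m$ is $c_me^{mt}+O(\eta^4)$. Evaluation at $t_+$ gives $\abs{c_m}\le C$ for $m>0$. Evaluation at $t_-$ gives $\abs{c_m}\le C\lambda^{\abs m}$ for $m<0$.

For $m>0$, the term $c_me^{mt}$ defines a closed SD form whose Euclidean coefficients are harmonic and homogeneous of degree $m-2$, hence polynomial. For $m<0$, it defines the pullback by $\sigma$ of a closed ASD polynomial form of degree $\abs m-2$. The ASD part of $F_k$ is treated in the same way. This proves the expansion, with bounded $Q_j$ and $P_j$.

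Now fix $t$ and let $k\to\infty$. We find that $F_{D_\infty}-\lim(Q_0+Q_1)$ has Euclidean size $O(\abs x^{3/2})$ in the mean over spheres. The limit frame agrees with a radial frame up to $O(\abs x^2)$. Hence $\lim(Q_0+Q_1)$ is the covariant Taylor polynomial of $F_{D_\infty}$ of degree one. Fixing $t-\log\lambda$ instead gives the statement about $P_0$ and $P_1$.
\end{proof}

\subsection{Passing through the necks}
We return to general $N$ and assume that all bubbles at $\bx_0$ are ASD. Let $p^i\in\fg^3$ be the curvature of $D^i$ at infinity. It is zero if $D^i$ is flat.

\begin{prop}\label{prop:transport}
(1) Let $\omega_k$ be uniformly bounded SD forms on $B_\delta(\bx_0)$ with values in the adjoint bundle and with $D_k\omega_k=0$. Suppose that they converge away from $\bx_0$ to a smooth form whose value at $\bx_0$ is $\sum q_a\Phi_a$. Then for each $i$ there is a smooth SD form $\omega^i$ on $\Real^4$ such that $D^i\omega^i=0$ and $\omega^i\to\sum q_a\Phi_a$ at infinity.

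(2) In the situation of Lemma \ref{lem:decay}(3), suppose that $D_\infty$ is flat and that energy concentrates only at $0$ and $\infty$. Then, on $\Real^4\setminus\set0$,
\[
\lambda^{-2}F_k^-\to\sum_ap_a\,\sigma^*\Phi_a,\qquad\text{where}\quad p=\sum_ip^i .
\]
\end{prop}

\begin{proof}
(1) At the scale $\rho$ of a cluster, we pull $\omega_k$ back by the dilation and divide by $\rho^2$. The resulting forms are bounded. By elliptic estimates they converge, away from finitely many points, to a bounded covariantly closed SD form. This limit extends smoothly over those points. It is constant at the levels $1,\dots,n$. At level $0$ we call it $\omega^i$.

On a neck, in the gauge \eqref{eqn:gauge}, set
\[
\mu_a(r)=\frac1{2\pi^2}\int_{\abs x=r}\abs x^{-4}\theta_a\wedge\omega_k .
\]
This quantity is unchanged by the above rescaling. For a Euclidean SD form, it is the spherical mean of the coefficient of $\Phi_a$. By \eqref{eqn:theta},
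\[
d(\abs x^{-4}\theta_a\wedge\omega_k)=2\sigma^*\Phi_a\wedge\omega_k+\abs x^{-4}\theta_a\wedge[A_k\wedge\omega_k].
\]
The first term is $O(\abs x^{-2})$, because $\omega_k$ is SD for a metric that is Euclidean up to $O(\abs x^2)$. So the oscillation of $\mu_a$ over $[K\rho_-,\rho_+/K]$ is at most
\[
C\int_{K\rho_-}^{\rho_+/K}\Big(r+\sup_{\abs x=r}\abs{A_k}\Big)dr\le CK^{-2}.
\]
Let $k\to\infty$ and then $K\to\infty$. The spherical means of the inner limit converge at infinity to the value of the outer limit at the puncture. Descending the chain of necks, we see that the means of $\omega^i$ converge to $q$.

Finally, every blow-down of $\omega^i$ at infinity is a bounded closed SD form on $\Real^4\setminus\set0$. It is thus constant, and its means are $q$. Hence $\omega^i\to\sum q_a\Phi_a$ uniformly at infinity.

(2) The forms $\chi_k=\lambda^{-2}F_k^-$ are ASD and covariantly closed, and $\abs{\chi_k}\le C\sum r_i^{-4}$. At scale $\rho$ we now pull back and multiply by $\rho^2$. This preserves both the bound and the quantity
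\[
\nu_a(r)=\frac1{2\pi^2}\int_{\abs x=r}\theta_a\wedge\chi_k .
\]
On a neck we have $\abs{\chi_k}\le C\abs x^{-4}$ and $d(\theta_a\wedge\chi_k)=\theta_a\wedge[A_k\wedge\chi_k]$. So the oscillation of $\nu_a$ over $[K\rho_-,\rho_+/K]$ is again at most $CK^{-2}$.

At level $0$ the limit form is $F_{D^i}$. By \eqref{eqn:pair}, its $\nu_a(r)$ tends to $p^i_a$ as $r\to\infty$.

At an intermediate level, the limit is a closed ASD form $\chi$ on the complement of a finite set, so $\theta_a\wedge\chi$ is closed. Moving the origin changes $\theta_a$ by an exact form, which does not affect the integral of $\theta_a\wedge\chi$ over a sphere. Thus $\nu_a$ on a large sphere is the sum of the $\nu_a$ on small spheres around the punctures.

By induction on the level, the limit $\chi$ at scale $1$ has $\nu_a=\sum_ip_a^i$. It is closed and ASD, and $\abs\chi\le C\abs x^{-4}$. Hence $\sigma^*\chi$ is bounded and therefore constant. The claim follows from \eqref{eqn:pair}.
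\end{proof}

\section{Closed self-dual forms on an instanton}\label{sec:instanton}
In this section, $D$ is an ASD connection of finite energy on $\Real^4$, with curvature $F$. In a radial gauge at $y=0$,
\begin{equation}\label{eqn:far}
A=\tfrac12\abs x^{-4}\sum_ap_a\theta_a+O(\abs x^{-4}),\qquad F=\sum_ap_a\sigma^*\Phi_a+O(\abs x^{-5}),
\end{equation}
and these expansions may be differentiated.

\subsection{A nonnegative operator}
Given $\xi\in\fg$, let $\tilde u$ be a section of the adjoint bundle that equals $\xi$ near infinity. By \eqref{eqn:theta} and \eqref{eqn:far}, $\nabla^*\nabla\tilde u=O(\abs x^{-5})$. We solve $\nabla^*\nabla v=-\nabla^*\nabla\tilde u$ on large balls with zero boundary values. By Kato's inequality, $\abs v$ is bounded by the Newton potential of $\abs{\nabla^*\nabla\tilde u}$. In the limit we obtain a harmonic section $u_\xi=\tilde u+v$ with
\[
u_\xi-\xi=O(\abs x^{-2}),\qquad d(u_\xi-\xi)=O(\abs x^{-3}).
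\]
By the maximum principle, it is the only harmonic section that tends to $\xi$.

The operator $\cC$ in \eqref{eqn:cap} is therefore well defined. Its kernel consists of the $\xi$ for which $u_\xi$ is parallel. These are the $\xi$ fixed by the holonomy group. We let $\cC$ act on $\fg^3$ componentwise. Notice that $\ip{v,p\times w}$ is symmetric in all three arguments $v,p,w\in\fg^3$.

\begin{lem}\label{lem:bochner}
For $v\in\fg^3$, let $\omega_v=\sum_au_{v_a}\Phi_a$. Then
\[
\int_{\Real^4}\abs{D^*\omega_v}^2=\pi^2\ip{v,\cC v-p\times v}.
\]
\end{lem}

\begin{proof}
Write $u_a=u_{v_a}$. We have $D^*\omega_v=-\sum_a\iota_{\nabla u_a}\Phi_a$, so \eqref{eqn:quat} gives
\[
\abs{D^*\omega_v}^2dx=\sum_a\abs{\nabla u_a}^2dx+\sum_{a,b,c}\epsilon_{abc}\ip{Du_a\wedge Du_b}\wedge\Phi_c .
\]
Since $F\wedge\Phi_c=0$,
\[
\ip{Du_a\wedge Du_b}\wedge\Phi_c=d\big(\ip{u_a,Du_b}\wedge\Phi_c\big).
\]
Near infinity, $\ip{u_a,Du_b}=d\ip{v_a,u_b}+\ip{v_a,[A,v_b]}+O(\abs x^{-5})$. The exact term does not contribute to the integral over a sphere. By \eqref{eqn:far} and \eqref{eqn:pair}, the boundary integral therefore tends to $\pi^2\ip{v_a,[p_c,v_b]}$. Summing against $\epsilon_{abc}$ gives $-\pi^2\ip{v,p\times v}$.
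\end{proof}

We say that $q\in\fg^3$ is \emph{balanced} with respect to $(p,\cC)$ if
\begin{enumerate}
\item[(B1)] $\cC q=p\times q$;
\item[(B2)] the matrix $\ip{p_a,q_b}$ is symmetric and traceless;
\item[(B3)] $\sum_a[p_a,q_a]=0$.
\end{enumerate}
For fixed $q$, these conditions are linear in the pair $(p,\cC)$.

\begin{prop}\label{prop:balanced}
Suppose that $\omega$ is an SD form on $\Real^4$ with $D\omega=0$ and $\omega\to\sum q_a\Phi_a$ at infinity. Then $q$ is balanced with respect to $(p,\cC)$.
\end{prop}

\begin{proof}
The Weitzenb\"ock formula on SD forms involves only $F^+$, which is zero. So the coefficients of $\omega$ are harmonic, and $\omega=\omega_q$. By Lemma \ref{lem:bochner}, the symmetric operator $v\mapsto\cC v-p\times v$ is nonnegative, and its quadratic form vanishes at $q$. This proves (B1).

Let $\alpha=O(\abs x^{-3})$ be a one form with values in the adjoint bundle such that $D\alpha$ is ASD. Then $\ip{\alpha\wedge\omega}$ is closed on $\Real^4$, and hence
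\begin{equation}\label{eqn:stokes}
\lim_{r\to\infty}\sum_c\int_{\abs x=r}\ip{\alpha,q_c}\wedge\Phi_c=0 .
\end{equation}
First take $\alpha=D\tilde u$, with $\tilde u$ as above. Near infinity $\alpha=[A,\xi]$, so \eqref{eqn:stokes} reads $\sum_c\ip{[p_c,\xi],q_c}=0$. Since $\xi$ is arbitrary, this is (B3).

Next take $\alpha=\iota_XF$, where $X$ is the radial field or one of the $X_e$. Then $D\alpha$ is the covariant Lie derivative of $F$, which is ASD because $X$ is conformal. Up to an exact form and a term $O(\abs x^{-4})$,
\[
\alpha=\tfrac12\sum_ap_aL_X(\abs x^{-4}\theta_a).
\]
For the radial field, $L_X(\abs x^{-4}\theta_a)=-2\abs x^{-4}\theta_a$, and \eqref{eqn:stokes} gives $\sum_a\ip{p_a,q_a}=0$. For $X_e$ it gives $\sum_{a,b}\epsilon_{eab}\ip{p_a,q_b}=0$. This is (B2).
\end{proof}

\subsection{The case of $\su(2)$}
If $\fg=\su(2)$ and $D$ is not flat, then $\cC$ is positive definite. Indeed, suppose that $u$ is a nonzero parallel section. It commutes with $F$, so $F$ is the product of $u$ and a real harmonic two form in $L^2(\Real^4)$. Such a form is zero.

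\begin{lem}\label{lem:algebra}
Let $\fg=\su(2)$, let $\cC$ be a positive definite symmetric operator on $\fg$, and let $q$ be balanced with respect to $(p,\cC)$.

(1) If $\ip{v,\cC v-p\times v}\ge0$ for all $v\in\fg^3$, then either $q=0$, or $s_2>0$ and $s_1\ge s_2+s_3$.

(2) If $p$ is balanced with respect to $(q,\cC')$ for a positive definite symmetric operator $\cC'$, then $p=q=0$.
\end{lem}

\begin{proof}
Choose an orthonormal basis of $\fg$ with $[\tau_a,\tau_b]=\beta\sum_c\epsilon_{abc}\tau_c$ and $\beta>0$. We regard $p$ and $q$ as $3\times3$ matrices. Conditions (B2) and (B3) imply that $p^tq$ and $pq^t$ are symmetric. Equivalently, the symmetric matrices
\[
\begin{pmatrix}0&p\\p^t&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&q\\q^t&0\end{pmatrix}
\]
commute. Hence $p$ and $q$ have a simultaneous singular value decomposition \cite{EY}. As we allow diagonal entries of either sign, both changes of basis can be taken in $SO(3)$, and then they preserve all the hypotheses. So we may assume that
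\[
p_a=\hat p_a\tau_a,\qquad q_a=\hat q_a\tau_a,\qquad\sum_a\hat p_a\hat q_a=0 .
\]
Then $(p\times q)_a=w_a\tau_a$, where $w_1=\beta(\hat p_2\hat q_3+\hat p_3\hat q_2)$ and cyclically. Set $m_a=\ip{\cC\tau_a,\tau_a}>0$. By (B1), $m_a\hat q_a=w_a$.

For (2), we also have $m_a'\hat p_a=w_a$ with $m_a'=\ip{\cC'\tau_a,\tau_a}>0$. Therefore
\[
0=\sum_a\hat p_a\hat q_a=\sum_a\frac{w_a^2}{m_am_a'} .
\]
So $w=0$, and $p=q=0$.

For (1), restrict the quadratic form to the triples $(t_1\tau_1,t_2\tau_2,t_3\tau_3)$. Being nonnegative, it is the Gram form of three vectors $f_a$ in a Euclidean space. They satisfy
\[
\abs{f_a}^2=m_a>0,\qquad \ip{f_1,f_2}=-\beta\hat p_3\ \text{ and cyclically},\qquad\sum_a\hat q_af_a=0 .
\]
In particular, if $q\ne0$, then at least two of the $\hat q_a$ are nonzero. That is, $s_2>0$.

Suppose that $s_1<s_2+s_3$. Then the $\abs{\hat q_a}$ are the sides of a nondegenerate triangle. Put $e_a=\hat q_af_a\ne0$. Multiplying $\sum\hat p_a\hat q_a=0$ by $-\beta\hat q_1\hat q_2\hat q_3$, we get
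\[
\hat q_1^2\ip{e_2,e_3}+\hat q_2^2\ip{e_3,e_1}+\hat q_3^2\ip{e_1,e_2}=0 .
\]
Since $e_3=-e_1-e_2$, this becomes
\[
\hat q_2^2\abs{e_1}^2+\hat q_1^2\abs{e_2}^2+(\hat q_1^2+\hat q_2^2-\hat q_3^2)\ip{e_1,e_2}=0 .
\]
The triangle inequalities give $\abs{\hat q_1^2+\hat q_2^2-\hat q_3^2}<2\abs{\hat q_1\hat q_2}$. So the left hand side is positive, a contradiction.
\end{proof}

\begin{lem}\label{lem:charge}
Let $p^1,\dots,p^N$ be the curvatures at infinity of ASD $SU(2)$ instantons, in arbitrary frames. If their total charge is $1$, $2$ or $3$, then $\sum_ip^i\ne0$.
\end{lem}

\begin{proof}
Identify $\Real^4$ with the quaternions and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the imaginary units. By the ADHM theorem \cite{ADHM,At}, an ASD instanton of charge $\kappa\ge1$ is gauge equivalent to
\[
A=\frac{\operatorname{Im}(U^*dU)}{1+\abs U^2},\qquad U^*=\Lambda(B-\bar x)^{-1},
\]
where $\Lambda=(\Lambda_1,\dots,\Lambda_\kappa)$ is a nonzero quaternionic row vector and $B$ is a symmetric quaternionic matrix. Near infinity, $U^*=-\Lambda y+O(\abs y^2)$. Since $dy\wedge d\bar y=-2\sum\mathbf e_a\Phi_a(y)$, we obtain
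\[
p_a=-2\sum_{j=1}^\kappa\Lambda_j\mathbf e_a\bar\Lambda_j .
\]
A change of frame multiplies $\Lambda$ on the left by a unit quaternion.

It follows that, as a matrix, $\sum_ip^i=-\sum_{j=1}^3c_jR_j$, with $R_j\in SO(3)$ and with $c_j\ge0$ not all zero. The trace of a rotation is at least $-1$. Hence
\[
\Big|\sum_jc_jR_j\Big|^2\ge3\sum_jc_j^2-\sum_{j\ne l}c_jc_l=4\sum_jc_j^2-\Big(\sum_jc_j\Big)^2\ge\sum_jc_j^2>0.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:fifteen}}
The stress-energy tensor $S_k$ of $D_k$ is traceless and divergence free. As in \cite{Yin,Gau}, we start from the identity
\begin{equation}\label{eqn:poho}
\int_{\abs x=\sqrt\lambda}S_k(X,\partial_r)=\frac12\int_{\abs x\le\sqrt\lambda}\ip{S_k,L_Xg},
\end{equation}
in normal coordinates at the center of the bubble. Here $X$ is any vector field and $\ip{\cdot,\cdot}$ is the full contraction.

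{\bf Step 1.} We compute the Euclidean flux of the model form $F=Q+\sigma^*P$, where $Q=Q_0+Q_1$ and $P=\lambda^2P_0+\lambda^3P_1$. Let $X$ be a conformal vector field. The three form dual to $S(X,\cdot)$ is $2\ip{\iota_XF^-\wedge F^+}$.

For closed forms $\alpha=d\tilde\alpha$ and $\beta$ of opposite duality on $\Real^4\setminus\set0$, set
\[
\mathcal B(\alpha,\beta)=\int_{\abs x=r}\ip{\tilde\alpha\wedge\beta}.
\]
By Stokes' theorem, $\mathcal B$ is symmetric and does not depend on $r$ or $\tilde\alpha$, and $L_X$ is skew with respect to it. It vanishes if both forms extend over $0$, or if both extend over $\infty$. Suppose that $\alpha$ and $\beta$ are closed polynomial forms, both SD or both ASD. Since $\sigma$ is the identity on the unit sphere,
\[
\mathcal B(\sigma^*\alpha,\beta)=\int_{B_1}\ip{\alpha\wedge\beta}=\pm\int_{B_1}\ip{\alpha,\beta},
\]
with the plus sign in the SD case.

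Now $F^\mp=Q^\mp+\sigma^*P^\pm$, and $\iota_XF^-$ is a primitive of $L_XF^-$. The flux is therefore
\[
2\mathcal B(L_X\sigma^*P^+,Q^+)+2\mathcal B(L_XQ^-,\sigma^*P^-)=-2\int_{B_1}\ip{P,L_XQ}.
\]
For $X=Z_i$ we have $L_X\sigma^*P=\sigma^*\partial_iP$, so the flux also equals $2\int_{B_1}\ip{\partial_iP,Q}$. Terms of odd degree integrate to zero, and $B_1$ has volume $\pi^2/2$. For $X=\partial_i$, for $X$ linear and for $X=Z_i$, the flux is thus, respectively,
\begin{equation}\label{eqn:flux}
-\pi^2\lambda^2\ip{P_0,\partial_iQ_1},\qquad-\pi^2\lambda^2\ip{P_0,L_XQ_0}+O(\lambda^3),\qquad\pi^2\lambda^3\ip{\partial_iP_1,Q_0}.
\end{equation}

On the sphere $\abs x=\sqrt\lambda$, the forms $F_k$ and $F$ have bounded Euclidean norms. By Lemma \ref{lem:expand}, their difference is $O(\lambda^{3/4})$ in the mean. The metric is Euclidean up to $O(\lambda)$ there. So if $X$ has degree $m$, the left hand side of \eqref{eqn:poho} differs from \eqref{eqn:flux} by $O(\lambda^{9/4+m/2})$. This is $o(\lambda^2)$ for $m=0,1$ and $o(\lambda^3)$ for $m=2$.

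{\bf Step 2.} We turn to the right hand side of \eqref{eqn:poho}. In this step $\gamma_2$ and $\gamma_3$ are taken at the center of the bubble, and they converge to their values at $\bx_0$. If $X$ has degree $m=1$ or $2$, then
\[
L_Xg-\tfrac12(\operatorname{div}X)g=h_X+O(\abs x^{m+2}),
\]
where the divergence is the Euclidean one. The multiple of $g$ does not contribute, as $S_k$ is traceless.

The field $\partial_i$ needs a correction. Write $(\partial_i\gamma_2)_{jl}=\sum_nH_{jln}x_n$ and set
\[
Y_j=-\tfrac14\sum_{l,n}(H_{jln}+H_{jnl}-H_{lnj})x_lx_n .
\]
Then $L_Yg_{\Real^4}=-\partial_i\gamma_2$, so $L_{\partial_i+Y}g=\partial_i\gamma_3+O(\abs x^3)$. We use $\partial_i+Y$ in \eqref{eqn:poho}. This changes the left hand side only by $O(\lambda^{5/2})$.

In every case, we now have to integrate $S_k$ against $h+O(\abs x^{n+1})$, where $h$ is homogeneous of degree $n=2$ or $3$. Let $\tilde S_k$ be the stress-energy tensor after rescaling by $\lambda$. As measures, the $\tilde S_k$ converge to $S_b$ plus finitely many point masses. Both this limit and $S_b$ are divergence free. A nonzero sum of point masses is not, so the point masses vanish.

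By Lemma \ref{lem:decay}(1), $\abs{\tilde S_k}\le C\abs x^{-8}$ for $R\le\abs x\le\lambda^{-1/2}$. The region $\abs x\ge K$ therefore contributes $O(K^{n-4})$ to the integral of $\ip{\tilde S_k,h}$. After division by $\lambda^n$, the remainder $O(\abs x^{n+1})$ contributes $O(\lambda\abs{\log\lambda})$. Hence the right hand side of \eqref{eqn:poho} is
\[
\lambda^n\big(\pi^2\mathcal I(h)+o(1)\big).
\]
Comparing this with \eqref{eqn:flux} and using the limits in Lemma \ref{lem:expand}, we obtain \eqref{eqn:seven} and \eqref{eqn:eight}. The last assertion holds because $\gamma_2=\gamma_3=0$ for a flat metric and $S_b=0$ for an instanton. \qed

\subsection{Proof of Theorem \ref{thm:oneside}}
By Lemma \ref{lem:decay}(2), Proposition \ref{prop:transport}(1) applies to $\omega_k=F_k^+$. By Proposition \ref{prop:balanced}, $q$ is then balanced with respect to the data $(p,\cC)$ of every bubble of largest scale. This proves (1). Part (2) follows from Lemma \ref{lem:bochner} and Lemma \ref{lem:algebra}(1).

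If $q\times q=cq$, then (B1) and (B2) give
\[
\ip{q,\cC q}=\ip{q,p\times q}=\ip{p,q\times q}=c\ip{p,q}=0 .
\]
So each $q_a$ lies in the kernel of $\cC$, which proves (3). \qed

\subsection{Proof of Theorem \ref{thm:main}}
Take a stereographic chart with $\bx_0=0$. Choose $\rho_k\to0$ so slowly that all bubbles at $\bx_0$ have center and scale $o(\rho_k)$, and pull $D_k$ back by $x\mapsto\rho_kx$. The new sequence has a flat weak limit, which we trivialize by a parallel frame. It concentrates only at $0$ and $\infty$.

The bubbles at $0$ are the original bubbles at $\bx_0$. Those at $\infty$ are the remaining non-flat components, including the original weak limit if it is not flat. There is at least one of them, and they are ASD for the orientation given by the coordinate $y$. The situation is thus symmetric under $\sigma$.

Apply the construction of Section \ref{sub:bubbles} at $x=0$, obtaining a scale $\lambda$ and instantons with data $(p^i,\cC^i)$. Apply it at $y=0$, obtaining a scale $\lambda'$ and instantons with data $(q^j,\cC'^j)$. Flat limits have zero data. Put
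\[
p=\sum_ip^i,\qquad\cC=\sum_i\cC^i,\qquad q=\sum_jq^j,\qquad\cC'=\sum_j\cC'^j .
\]
At each end at least one of the instantons is not flat, so $\cC$ and $\cC'$ are positive definite. Proposition \ref{prop:transport}(2), used in the coordinate $x$ and then in the coordinate $y$, gives
\[
\lambda^{-2}F_k^-\to\sum_ap_a\Phi_a(y),\qquad(\lambda')^{-2}F_k^+\to\sum_aq_a\Phi_a(x)
\]
away from $0$ and $\infty$. Here $F_k^\pm$ refer to the orientation of $x$.

Lemma \ref{lem:decay}(3), used in the coordinate $y$, bounds the $y$-norm of $F_k^+$ by $C(\lambda')^2\abs y^{-4}$ for $\abs y\ge1$. In the coordinate $x$, this says that $(\lambda')^{-2}F_k^+$ is uniformly bounded on $\abs x\le1$. Propositions \ref{prop:transport}(1) and \ref{prop:balanced} then show that $q$ is balanced with respect to each $(p^i,\cC^i)$. Summing over $i$, we see that $q$ is balanced with respect to $(p,\cC)$. By symmetry, $p$ is balanced with respect to $(q,\cC')$. Lemma \ref{lem:algebra}(2) now yields
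\[
\sum_ip^i=0,\qquad\sum_jq^j=0 .
\]

Part (2) follows from Lemma \ref{lem:charge}. If there is an outermost bubble at $\bx_0$, the first sum has a single term, which is the curvature of that bubble at infinity. If the original weak limit is not flat, it is the outermost bubble at $y=0$. The second sum then has a single term, which is a positive multiple of $F_{D_\infty}(\bx_0)$. This proves (1). The last assertion follows by reversing the orientation. \qed

\appendix
\section{Proof of the decay estimate}
We prove Lemma \ref{lem:decay}. Fix a sign and let $u=\abs{F_k^\pm}^{1/2}$. Since $D_kF_k^\pm=0$, the refined Kato inequality
\[
\abs{\nabla\abs{F_k^\pm}}^2\le\tfrac23\abs{\nabla F_k^\pm}^2
\]
holds \cite{Ra,CGH}. The Weitzenb\"ock formula for $F_k^\pm$ does not involve $F_k^\mp$. Together they give
\begin{equation}\label{eqn:sub}
-\triangle u\le C_0(u+u^3)
\end{equation}
in the sense of distributions. To justify this at the zeros of $u$, one computes with $(\abs{F_k^\pm}^2+\epsilon)^{1/4}$ and lets $\epsilon\to0$. For the flat metric, the term $C_0u$ is absent.

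{\bf Step 1.} Suppose that $\rho_ku(z_k)\ge\varepsilon>0$, where $\rho_k\to0$ unless the metric is flat. We claim that there are points $w_k\in B_{\rho_k/2}(z_k)$ and scales $t_k\le\rho_k/\varepsilon$ at which the rescaled limit has $F^\pm\ne0$.

Let $w_k$ maximize $(\rho_k/2-\operatorname{dist}(\cdot,z_k))\,u$ and put $t_k=1/u(w_k)$. After rescaling by $t_k$ at $w_k$, we have $u(0)=1$ and $u\le2$ on $B_{\varepsilon/4}$. By \eqref{eqn:sub} and the mean value inequality, $\int_{B_{\varepsilon/4}}u$ is bounded away from zero. The convergence is smooth off a finite set, so the claim follows by dominated convergence.

This proves (2). Indeed, if $\abs{F_k^+}$ were unbounded near $\bx_0$, the claim would produce a bubble at $\bx_0$ with $F^+\ne0$.

Next let $\Omega$ be the region in (1) or in (3). In case (3) we consider only the minus sign. For every $\varepsilon>0$ we can choose $R$ large and $\delta$ small so that
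\begin{equation}\label{eqn:small}
u\le\varepsilon/\ur\quad\text{on }\Omega .
\end{equation}
Otherwise, we apply the claim with $\rho_k=\ur(z_k)\gg\lambda$ and obtain a non-flat limit centered at points $w_k$ with $\ur(w_k)\gg\lambda$. In case (1) this is a new bubble at $\bx_0$. In case (3) it has $F^-\ne0$, so by hypothesis it is again a new bubble at $\bx_0$. Either way we contradict the choice of the centers.

{\bf Step 2.} We prove (1). Let
\[
w=\sum_i\big(\lambda^{3/4}r_i^{-7/4}+r_i^{-1/4}\big).
\]
For $\gamma=\frac14$ and $\gamma=\frac74$ we have $-\triangle r_i^{-\gamma}=(\frac7{16}+O(r_i^2))\,r_i^{-\gamma-2}$. Hence $-\triangle w\ge w/(3N\ur^2)$ if $\delta$ is small. By \eqref{eqn:small}, we can arrange that $C_0(1+u^2)<1/(3N\ur^2)$ on $\Omega$.

On $\partial\Omega$ we have $u\le Cw$. Since $w$ is a positive supersolution of the operator $-\triangle-C_0(1+u^2)$, the maximum principle gives $u\le Cw$ on $\Omega$. Substituting this into \eqref{eqn:sub}, we find
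\[
-\triangle u\le f:=C\sum_i\big(\lambda^{9/4}r_i^{-21/4}+r_i^{-1}\big)\quad\text{on }\Omega .
\]
Let $\mathcal G$ be the Dirichlet Green's function of $B_{2\delta}(\bx_0)$. On $B_\delta(\bx_0)$ it is comparable to $\operatorname{dist}^{-2}$. For a large constant $K$, the maximum principle gives
\[
u\le K\Big(1+\lambda\sum_i\mathcal G(\cdot,\bx^i)\Big)+\int_\Omega\mathcal G(\cdot,z)f(z)\,dz\le C\Big(1+\lambda\sum_ir_i^{-2}\Big).
\]
Squaring this for both signs proves (1).

{\bf Step 3.} For (3), we repeat Step 2 with $w=\lambda^{3/4}\sum_ir_i^{-7/4}$, with $f=C\lambda^{9/4}\sum_ir_i^{-21/4}$, and with the Green's function of $\Real^4$. For each fixed $k$ we have $u=O(\abs x^{-2})$ at infinity. So both applications of the maximum principle remain valid, and no constant term is needed. We obtain $u\le C\lambda\sum_ir_i^{-2}$, which proves (3). \qed

\end{document}
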